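\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
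\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\SQH}{SQH}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Commutative semifields from semiquadratic maps in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The planar quadratic maps of $\F_q^3$ are known by the Menichetti--Kaplansky theorem. G\"olo\u{g}lu and K\"olsch recently found new commutative semifields by passing from quadratic to $\sigma$-semiquadratic maps, and asked what happens in higher dimension. For every $n$, we classify the planar $\sigma$-semiquadratic maps of $\F_q^n$ that have at least one nonsingular component, provided that $\sigma$ has order at least $3n^2$ and a large fixed field. They form four explicit families. For odd $n$ only monomials occur, so a non-monomial bijection of $\PP^{n-1}(\F_q)$ in this range has only singular components. The classified maps give $O(N^{1/4})$ commutative semifields of order $N$. Hence the exponent in the best known lower bound for the number of commutative semifields of odd order is optimal within this class. The case in which every component is singular remains open.
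\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $q$ is odd, $\sigma\in\Aut(\F_q)$ has order $m\ge3$, and $K=\F_s$ is its fixed field. We begin with the objects to be classified.

\begin{definition}
Let $V$ and $W$ be $n$-dimensional $\F_q$-spaces.
\begin{enumerate}
\item A map $B:V\times V\to W$ is \emph{$\sigma$-sesquilinear} if it is linear in the first and $\sigma$-semilinear in the second variable. The map $F(x)=B(x,x)$ is then \emph{$\sigma$-semiquadratic}, and we write $F\in\SQH(n,q)$.
\item The \emph{components} of $F$ are the sesquilinear forms $w\circ B$ with $w\in W^*$. A component is \emph{nonsingular} if its $n\times n$ Gram matrix is invertible.
\item $F$ is \emph{planar} if its polarization $x*y=B(x,y)+B(y,x)$ has no zero divisors, that is, if it is a commutative pre-semifield multiplication.
\end{enumerate}
\end{definition}

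Since $\sigma\ne\mathrm{id}$, the map $F$ determines $B$. Two maps are \emph{equivalent} if they differ by $\F_q$-linear bijections on both sides. Equivalent planar maps give isotopic semifields.

\subsection{Earlier work}
Menichetti \cite{Men77} proved that a semifield of dimension three over its center is a field or a twisted field. His later extension to prime dimensions \cite{Men96} was recently refuted by non-commutative examples of Nagy and Zhou \cite{NZ}.

Semiquadratic bijections of the projective line were classified by G\"olo\u{g}lu \cite{Gol} and by Ding and Zieve \cite{DZ}. In \cite{GK26}, G\"olo\u{g}lu and K\"olsch introduced $\SQH(n,q)$ in general and constructed non-monomial bijections of the projective plane. They also showed that, when $m$ is odd, $F$ induces a bijection of $\PP^{n-1}(\F_q)$ if and only if $F$ is planar and $n$ is odd. In \cite{GKapn} they ask for further examples or classifications of such bijections. We know of no published classification for any $n\ge3$.

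A second motivation is the problem, raised by Kantor \cite{Kan}, of how many commutative semifields of odd order $N$ there are. The best known lower bound is $N^{1/4-o(1)}$, for suitable $N$ \cite{GK23}. It comes from a family of semiquadratic maps with $n=4$. It is natural to hope that larger $n$ gives a larger exponent.

\subsection{The main result}
If $D$ is a finite field of square order, we write $L$ for its subfield of index two and $z\mapsto\bar z$ for the generator of $\Gal(D/L)$. Vectors in $D^2$ are columns.

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $m\ge3n^2$ there is a constant $s_0=s_0(n,m)$ with the following property. Let $q$ be odd, and let $\sigma\in\Aut(\F_q)$ have order $m$ and a fixed field with at least $s_0$ elements. Let $F\in\SQH(n,q)$ be $\sigma$-semiquadratic with a nonsingular component.

Then $F$ is planar if and only if it is equivalent to one of the following maps. Here $D$ is an extension of $\F_q$, and $\rho\in\Aut(D)$ has odd order and extends $\sigma$.
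\begin{enumerate}
\item $[D:\F_q]=n$ and $F(x)=x^{\rho+1}$ on $D$.
\item $[D:\F_q]=n/2$ and
\[
F(x,y)=\bigl(xy^\rho,\ x^{\rho+1}+\theta\,y^{(\rho+1)\tau}\bigr)
\]
on $D^2$, where $\theta\in D$ is a non-square and $\tau\in\Gal(D/\F_q)$.
\item $[D:\F_q]=n/2$ is even and $F:D^2\to M_2(L)$ is
\[
F(v)=v(Sv^\rho)^T+\overline{v(Sv^\rho)^T},
\]
where $S\in\GL(2,D)$ has non-square determinant and maps no point of $\PP^1(L)$ into $\PP^1(L)$.
\item $[D:\F_q]=n/2$ is even and $F:D^2\to\Herm_2(D)$ is
\[
F(v)=v(Sv^\rho)^T+\overline{(Sv^\rho)v^T},
\]
where $S\in\GL(2,D)$ has non-square determinant and $Sv^\rho\notin D\bar v$ for all $v\ne0$.
\end{enumerate}
\end{theorem}

The content of the theorem is that the list is complete. Type (i) gives the twisted fields of Albert \cite{Alb}, and type (ii) gives semifields of Zhou and Pott \cite{ZP}. Type (iii) contains the family of \cite{GK23}, and type (iv) contains Bierbrauer's binomials of order $q^4$ \cite{Bie}; see Remark~\ref{rem:known}.

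\begin{corollary}\label{cor:bij}
Let $n,q,\sigma$ be as in Theorem~\ref{thm:main}, with $m$ odd. If a $\sigma$-semiquadratic map induces a bijection of $\PP^{n-1}(\F_q)$, then it is equivalent to a Dembowski--Ostrom monomial, or all of its components are singular.
\end{corollary}

\begin{corollary}\label{cor:count}
Let $n,q,\sigma$ be as in Theorem~\ref{thm:main}, and put $N=q^n$. The planar $\sigma$-semiquadratic maps with a nonsingular component give at most $C(n)N^{1/4}$ isotopy classes of semifields. If $4\nmid n$, they give at most $n^2$ classes, all of Albert or Zhou--Pott type.
\end{corollary}

\subsection{What is not proved}
We do not classify all planar semiquadratic maps, and we do not settle Kantor's problem. Having a nonsingular component is a Zariski-open condition on $F$, but it cannot be dropped. Expanding the $3\times3$ Gram determinant shows that every component of the maps in \cite{GK26} is singular. (They are cross products $v\times Tv$ with $T$ semilinear, a description used in characteristic two in \cite{MLH}.) Theorem~\ref{thm:main} shows that, in the stated range, any further family must be singular in the same sense. Automorphisms of small order or with a small fixed field are also not covered, and we have not computed $s_0$.

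\subsection{Structure of the paper}
Section~\ref{sec:prelim} rewrites a component as a cycle of bilinear forms. Section~\ref{sec:group} attaches an algebraic group to $F$ and determines it; this part holds for every odd $q$ and every $m\ge3$. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:count} proves the corollaries. The appendix contains an irreducibility lemma.

Applying the Lang--Weil bound to a multiplication determinant goes back to Menichetti \cite{Men96}. The appendix uses the mixing argument of Gowers \cite{Gow} and Babai, Nikolov and Pyber \cite{BNP}. For standard facts on algebraic groups we refer to \cite{Bor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Components}
Let $X$ be the $\F_q$-space of components of $F$. For $A\in X$ put
\[
Q_A(x)=\Tr_{\F_q/K}A(x,x).
\]
Then $F$ is planar if and only if $\dim X=n$ and the quadratic form $Q_A$ is nondegenerate over $K$ for every nonzero $A\in X$. In that case $X$ determines $F$ up to equivalence.

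Suppose that $V$ is a vector space over an extension $D$ of $\F_q$, and that $\rho\in\Aut(D)$ extends $\sigma$. If $A$ is a $D$-valued $\rho$-sesquilinear form, then $\Tr_{D/\F_q}A$ is $\sigma$-sesquilinear, and one is nonsingular exactly when the other is. We identify the two. A change of basis $P$ multiplies the Gram determinant of $A$ by the square $(\det P)^{1+\rho}$.

\begin{lemma}\label{lem:binary}
Let $\rho$ have odd order, and let $A$ be a $\rho$-sesquilinear form on $D^2$.
\begin{enumerate}
\item If $\det A$ is a non-square, then $Q_A$ is nondegenerate.
\item If $A(x,y)=f(x)g(y)^\rho$ with nonzero linear forms $f,g$, then $Q_A$ is nondegenerate if and only if $f$ and $g$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\ne0$ lie in the radical of $Q_A$. Then $A(x,y)=-A(y,x)^\rho$ for all $y$. Taking $y=x$ gives $A(x,x)=0$, since $\rho$ has odd order. In a basis $x,y$ we get $\det A=A(y,x)^{1+\rho}$, which is a square. This proves (i).

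In (ii), if $f,g$ are independent, then $Q_A=\Tr_{D/K}(fg^\rho)$ is hyperbolic. Otherwise $\ker f$ lies in the radical.
\end{proof}

\subsection{Extension of scalars}
Let $\Omega$ be an algebraic closure of $\F_q$. The embeddings $\sigma^i:\F_q\to\Omega$ give decompositions
\[
V\otimes_K\Omega=\bigoplus_{i\in\mathbb Z/m}V_i,\qquad X\otimes_K\Omega=\bigoplus_{i\in\mathbb Z/m}X_i.
\]
Here $X_i$ is a space of bilinear forms on $V_i\times V_{i+1}$, and for $A=(A_i)$ we have
\begin{equation}\label{eq:cycle}
Q_A(x)=\sum_{i\in\mathbb Z/m}A_i(x_i,x_{i+1}).
\end{equation}
Let $\Phi$ be the $s$-th power map acting on the factor $\Omega$. Its fixed points are $V$ and $X$. It shifts the index $i$ by a unit modulo $m$, so it is transitive on the indices.

Let $X_i^\circ$ be the set of nonsingular forms in $X_i$. If $F$ has a nonsingular component, then $X_i^\circ$ is open and dense in $X_i$.

We use the theorem of Lang and Weil \cite{LW} in the following form. If $s$ is large in terms of $n$, $m$ and $d$, then every $\Phi$-stable irreducible subvariety of $X\otimes_K\Omega$ of positive dimension and degree at most $d$ contains a nonzero element of $X$.

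\subsection{Monodromy}
For an $\Omega$-space $U$ put $\hat U=U\oplus U^*$, with the quadratic form $(x,\xi)\mapsto\xi(x)$. The group $\GL(U)$ acts on $\hat U$ by isometries. A nonsingular bilinear form $A$ on $U\times U'$ defines an isometry
\[
\hat A:\hat U\to\hat U',\qquad \bigl(x,\,A(\cdot,y)\bigr)\mapsto\bigl(y,\,A(x,\cdot)\bigr),
\]
which exchanges the two summands. Every isometry that exchanges the summands arises from a unique $A$ in this way.

\begin{lemma}\label{lem:mono}
Let $e$ be odd, and let $A_j$ be a nonsingular bilinear form on $U_j\times U_{j+1}$ for $j\in\mathbb Z/e$. Define the bilinear form $C$ on $U_0$ by $\hat C=\hat A_{e-1}\cdots\hat A_0$. If $C+C^T$ is singular, then $\sum_jA_j(x_j,x_{j+1})$ is a degenerate quadratic form.
\end{lemma}

\begin{proof}
Put $\epsilon(x,\xi)=(-x,\xi)$. Since $\epsilon$ anticommutes with each $\hat A_j$, we have
\[
(\epsilon\hat A_{e-1})\cdots(\epsilon\hat A_0)=\eta\,\epsilon\hat C
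\]
for a sign $\eta$. Choose $x\ne0$ with $C(x,\cdot)=-C(\cdot,x)$. Then $z_0=(x,\eta C(x,\cdot))$ is fixed by $\eta\epsilon\hat C$. So the recursion $z_{j+1}=\epsilon\hat A_jz_j$ defines a sequence $z_j=(x_j,\xi_j)$ of period $e$. It satisfies
\[
A_{j-1}(x_{j-1},\cdot)=\xi_j=-A_j(\cdot,x_{j+1}),
\]
which says that $(x_j)$ lies in the radical.
\end{proof}

\section{The group of a planar map}\label{sec:group}

In this section $F$ is planar and has a nonsingular component. We make no assumption on the size of $K$.

\subsection{Construction of the group}
For $i\in\mathbb Z$ and $\ell\ge0$, consider the products $\hat A_{i+\ell-1}\cdots\hat A_i$, with all factors $A_j\in X_j^\circ$ chosen independently. They are isometries $\hat V_i\to\hat V_{i+\ell}$ that preserve or exchange the summands according to the parity of $\ell$. Such isometries form a variety isomorphic to $\GL(n,\Omega)$. Let $\cC_{i,\ell}$ be the closure of the set of products in this variety. It is irreducible.

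\begin{lemma}\label{lem:group}
There is a connected algebraic group $G\le\GL(V)$, defined over $\F_q$, whose conjugates $G_i\le\GL(V_i)$ satisfy the following.
\begin{enumerate}
\item $\cC_{i,\ell}=c\,G_i$ for all $\ell\ge n^2$ and all $c\in\cC_{i,\ell}$.
\item $\hat AG_i\hat A^{-1}=G_{i+1}$ and $\hat A^{-1}\hat A'\in G_i$ for all $A,A'\in X_i^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\Phi$ shows that $d_\ell=\dim\cC_{i,\ell}$ does not depend on $i$. We have $0=d_0\le d_1\le\dots\le n^2$, so $d_\ell=d_{\ell+1}$ for some $\ell\le n^2$. By irreducibility,
\[
\cC_{i,\ell+1}=\hat A\,\cC_{i,\ell}\qquad\text{for all $i$ and all }A\in X^\circ_{i+\ell}.
\]
Multiplying on the right by further factors and taking closures, we get $d_{\ell'}=d_\ell$ for all $\ell'\ge\ell$.

Now take $\ell=n^2$ and $d=d_\ell$. For every $c\in\cC_{i,\ell}$ we have $c\,\cC_{i-\ell,\ell}=\cC_{i-\ell,2\ell}$. Hence $c^{-1}\cC_{i,\ell}$ lies in the stabilizer of $\cC_{i-\ell,\ell}$ in $\GL(V_i)$. This stabilizer acts freely, so it has dimension at most $d$. Therefore $c^{-1}\cC_{i,\ell}$ is its identity component, which we call $G_i$. Part (i) follows.

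For $c\in\cC_{i+1,\ell}$ and $A\in X_i^\circ$ we have
\[
c\,G_{i+1}\hat A=\cC_{i,\ell+1}=c\,\hat A\,G_i,
\]
and this set contains $c\hat A'$. This gives (ii). Finally, $\Phi$ permutes the groups $G_i$, so they are the conjugates of one group over $\F_q$.
\end{proof}

By (ii), each $A\in X_i^\circ$ identifies $V_{i+1}$ with the dual of $V_i$, compatibly with an isomorphism $G_i\to G_{i+1}$. Moreover, every other $A'\in X_i^\circ$ can be written as
\begin{equation}\label{eq:translate}
A'(x,y)=A(gx,y)=A(x,g'y)\qquad\text{with }g\in G_i,\ g'\in G_{i+1}.
\end{equation}

\subsection{The field $D$}

\begin{lemma}\label{lem:field}
The modules $V_i$ are semisimple, and $G$ is reductive. The space $V$ is a vector space over an extension $D$ of $\F_q$ such that:
\begin{enumerate}
\item the isotypic components of the $V_i$ are the spaces $V_\alpha=V\otimes_{D,\alpha}\Omega$, where $\alpha$ runs over the set $\cI$ of $K$-embeddings $D\to\Omega$;
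\item all forms in $X$ are $\rho$-sesquilinear, for some $\rho\in\Aut(D)$ of odd order that extends $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_i$ and $R_i$ be the socle and the radical of the $G_i$-module $V_i$. Duality gives
\[
A(S_i,R_{i+1})=A(R_i,S_{i+1})=0
\]
for $A\in X_i^\circ$, and hence for all $A\in X_i$. The sums $\bigoplus S_i$ and $\bigoplus R_i$ are $\Phi$-stable. They therefore come from subspaces $S,R\subseteq V$, and $S*R=0$. Since $S\ne0$, planarity forces $R=0$. So $V_i$ is semisimple, and $G_i$ is reductive because it acts faithfully.

Let $\cI$ index the isotypic components of all the $V_i$. Under $A\in X_i^\circ$, a component $V_\alpha\subseteq V_i$ pairs nontrivially with exactly one component $V_{\alpha^+}\subseteq V_{i+1}$. By \eqref{eq:translate}, $\alpha^+$ does not depend on $A$. The permutation $\alpha\mapsto\alpha^+$ commutes with $\Phi$.

Each $\Phi$-orbit $O\subseteq\cI$ defines a nonzero subspace $V_O\subseteq V$. If $O^+\ne O$, then $V_O*V_O=0$. So $O^+=O$ for every orbit. If there were two orbits $O\ne O'$, we would then have $V_O*V_{O'}=0$. Hence $\Phi$ is transitive on $\cI$.

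It follows that the $\Omega$-span of the projections onto the $V_\alpha$ descends to a field $D$ with $\F_q\subseteq D\subseteq\End_K(V)$, and that $\cI$ is the set of its embeddings. Since $\alpha\mapsto\alpha^+$ commutes with $\Phi$, we have $\alpha^+=\alpha\circ\rho$ for some $\rho\in\Gal(D/K)$, and $\rho$ extends $\sigma$. Thus
\[
A(x,\lambda y)=A(\lambda^\rho x,y)\qquad(A\in X,\ \lambda\in D).
\]
This means that $A$ is the trace of a $\rho$-sesquilinear form.

Finally, $x*\lambda x=B\bigl((\lambda+\lambda^\rho)x,x\bigr)$. If $\rho$ had even order, there would be $\lambda\ne0$ with $\lambda+\lambda^\rho=0$, contradicting planarity.
\end{proof}

We put $t=[D:\F_q]$ and $k=\dim_DV$, so that $n=tk$. Let $\cI_i$ be the set of the $t$ indices $\alpha$ with $V_\alpha\subseteq V_i$.

\subsection{Determination of the group}
The next proposition is the key step. We multiply by a highest weight vector, and planarity then forces a very large linear space into the cone of highest weight vectors.

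\begin{proposition}\label{prop:group}
Each $V_\alpha$ is irreducible. The derived group of $G_i$ is $\prod_{\alpha\in\cI_i}H_\alpha$, where either $H_\alpha=\SL(V_\alpha)$ for all $\alpha$, or $H_\alpha=\Sp(V_\alpha)$ for all $\alpha$.
\end{proposition}

\begin{proof}
\emph{Step 1: a large linear space.}
By Lang's theorem, $G$ has a Borel subgroup defined over $\F_q$. Choose $0\ne x\in V$ fixed by its unipotent radical $U$. Since $\Phi$ is transitive on $\cI$, all projections $x_\alpha\in V_\alpha$ are nonzero. Each is a highest weight vector and generates an irreducible submodule $V^0_\alpha\subseteq V_\alpha$. Put
\[
Y_i=G_i\cdot\bigoplus_{\alpha\in\cI_i}\Omega x_\alpha .
\]
This cone is closed, because the subspace is stable under a Borel subgroup.

Fix $A^0\in X_i^\circ$. For $A\in X_i$ define $z\in V_i$ and $z'\in V_{i+1}$ by
\[
A(x_i,\cdot)=A^0(z,\cdot),\qquad A(\cdot,x_{i+1})=A^0(\cdot,z').
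\]
As $A$ varies, $z$ and $z'$ fill linear spaces $\Lambda$ and $\Lambda'$. By \eqref{eq:translate} and density, $\Lambda\subseteq Y_i$ and $\Lambda'\subseteq Y_{i+1}$.

No nonzero $A\in X$ has $A(x,\cdot)=A(\cdot,x)=0$, since $x$ would lie in the radical of $Q_A$. Extending scalars, we see that $A\mapsto(z,z')$ is injective on $X_i$. Its image satisfies the linear equation
\[
A^0(z,x_{i+1})=A^0(x_i,z'),
\]
as both sides equal $A(x_i,x_{i+1})$. This equation is nontrivial on $\Lambda\oplus\Lambda'$, because $F(x)\ne0$. Hence $\dim\Lambda+\dim\Lambda'\ge n+1$. The cones $Y_i$ are permuted transitively by $\Phi$, so $Y_0$ contains a linear space of dimension greater than $n/2$.

\emph{Step 2: weights.}
By Borel's fixed point theorem we may take this linear space to be stable under a maximal torus $T$ of the Borel subgroup. It is then spanned by weight vectors lying in $Y_0$.

A nonzero projection to $V_\alpha$ of such a vector is an extreme weight vector of $V^0_\alpha$. Different $\alpha$ have different highest weights, so only one projection is nonzero. Thus our space is spanned by sets $\cK_\alpha$ of extreme weight lines of $V^0_\alpha$, for $\alpha\in\cI_0$, and
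\begin{equation}\label{eq:half}
\sum_{\alpha\in\cI_0}|\cK_\alpha|>\frac{tk}{2}.
\end{equation}
In particular $\dim V_\alpha^0>k/2$ for some $\alpha$. So $V_\alpha=V^0_\alpha$ is irreducible for this $\alpha$, and hence for all $\alpha$. If $k=1$ we are done, so let $k\ge2$.

Let $y_\alpha^+$ and $y_\alpha^-$ be the highest and lowest weight lines of $V_\alpha$. The Weyl group is transitive on the extreme weight lines of $V_\alpha$, and there are at most $k$ of them. Suppose that $|\cK_\alpha|+|\cK_\beta|>k$, where $\alpha=\beta$ is allowed. For a uniformly random Weyl group element $w$, the events $wy^+_\alpha\in\cK_\alpha$ and $wy^-_\beta\in\cK_\beta$ have probabilities with sum greater than $1$. So both hold for some $w$. As $Y_0$ is $G_0$-stable, we obtain
\begin{equation}\label{eq:pigeon}
|\cK_\alpha|+|\cK_\beta|>k\quad\Longrightarrow\quad y^+_\alpha+y^-_\beta\subseteq Y_0,
\end{equation}
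where the sum is a sum of subspaces.

\emph{Step 3: one component.}
By \eqref{eq:half}, some $\alpha$ has $|\cK_\alpha|>k/2$. Let $O\subseteq\PP(V_\alpha)$ be the closed orbit. By \eqref{eq:pigeon}, the line joining $y^+_\alpha$ and $y^-_\alpha$ lies in $O$. The orbit $Uy^-_\alpha$ is dense in $O$, so the orbit of the pair $(y_\alpha^+,y_\alpha^-)$ is dense in $O\times O$. Hence $O$ contains the line through any two of its points. By irreducibility, $O=\PP(V_\alpha)$.

In odd characteristic, the only connected semisimple subgroups of $\GL(V_\alpha)$ that are transitive on $\PP(V_\alpha)$ are $\SL(V_\alpha)$ and $\Sp(V_\alpha)$ \cite{LSS}. So the derived group of $G_0$ acts on $V_\alpha$ as one of these. By conjugacy, the same holds for all $\alpha$, with the same type.

\emph{Step 4: different components.}
Exactly one simple factor of $G_0$ acts nontrivially on each $V_\alpha$. Suppose that one factor does so on both $V_\alpha$ and $V_\beta$, with $\alpha\ne\beta$. We claim that $|\cK_\alpha|+|\cK_\beta|\le k$.

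Let $P_\alpha$ and $P_\beta$ be the stabilizers of $y^+_\alpha$ and $y^+_\beta$. If the claim fails, then \eqref{eq:pigeon} and the definition of $Y_0$ give $y^-_\beta\in P_\alpha y^+_\beta$. Then $P_\alpha y^+_\beta$ contains the dense set $Uy^-_\beta$, so $P_\alpha P_\beta$ is dense in $G_0$. But the lowest root of the common simple factor belongs to neither parabolic subgroup. Therefore
\[
\dim P_\alpha P_\beta=\dim P_\alpha+\dim P_\beta-\dim(P_\alpha\cap P_\beta)<\dim G_0,
\]
a contradiction. This proves the claim.

By conjugacy, all simple factors act on the same number of components. If this number were at least two, averaging the claim over pairs would contradict \eqref{eq:half}. So each simple factor acts on a single component.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $F$ be planar with a nonsingular component, and keep the notation of Section~\ref{sec:group}. From now on $m\ge3n^2$, and $s$ is large in terms of $n$ and $m$.

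\subsection{Reduction to binary forms}

\begin{proposition}\label{prop:k}
We have $k\le2$. If $k=2$, then no $A\in X$ has a Gram determinant over $D$ that is a nonzero square.
\end{proposition}

\begin{proof}
Suppose not. We construct a $\Phi$-stable irreducible variety of degenerate forms.

\emph{Step 1: a condition on the monodromy.}
Each $A_i\in X_i$ is the sum of forms $A_\alpha$ on $V_\alpha\times V_{\alpha^+}$, for $\alpha\in\cI_i$. So \eqref{eq:cycle} is an orthogonal sum over the cycles of $\alpha\mapsto\alpha^+$. Their common length $e$ is the order of $\rho$, which is odd.

Let all $A_i$ be nonsingular. For each cycle, with a chosen starting point $\alpha$, Lemma~\ref{lem:mono} defines a form $C$ on $V_\alpha$. We impose one of three conditions on every cycle.

\smallskip
(a) \emph{$H_\alpha=\SL(V_\alpha)$ and $k\ge3$.} We require that $\hat C^2$ act on $V_\alpha$ as an involution whose $(-1)$-eigenspace has dimension two. Equivalently, $C$ is the orthogonal sum of an alternating form of rank $2$ and a symmetric form of rank $k-2$.

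Such forms make up one $\GL(V_\alpha)$-orbit under congruence. The stabilizer contains a reflection, since $k\ge3$. Hence those with a given determinant make up one $\SL(V_\alpha)$-orbit.

\smallskip
(b) \emph{$H_\alpha=\Sp(V_\alpha)$ and $k\ge4$.} Let $\omega_\alpha$ be an invariant symplectic form. By Lemma~\ref{lem:group}(ii),
\[
A_\alpha(x,y)=\omega_{\alpha^+}(h_\alpha x,y)
\]
for a similitude $h_\alpha:V_\alpha\to V_{\alpha^+}$. Identify each space with its dual by means of $\omega$. Then $\hat A_\alpha$ acts on each summand as a scalar multiple of $h_\alpha$.

Let $g$ be the product of the $h_\alpha$ around the cycle, and let $\mu$ be its multiplier. Then $C$ is proportional to $\omega_\alpha(gx,y)$, and $C+C^T$ is proportional to $\omega_\alpha((g-\mu g^{-1})x,y)$. We require that $g$ be semisimple with characteristic polynomial
\[
(u^2-\mu)^2(u^2+\mu)^{k/2-2}.
\]
For a given $\mu$, these elements make up one $\Sp(V_\alpha)$-conjugacy class.

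\smallskip
(c) \emph{$k=2$, and some $A^0\in X$ has $\det A^0=y_0^2$ with $y_0\in D^\times$.} Fix a $D$-basis of $V$, let $\omega_\alpha$ be the determinant form, and define $h_\alpha$ as in (b). Then $\det h_\alpha=\det A_\alpha$.

Consider the \'etale cover of $X_i^\circ$ given by the equations $y_\alpha^2=\det A_\alpha$, for $\alpha\in\cI_i$. It is smooth, so the point induced by $(A^0,y_0)$ lies on a unique irreducible component. These components are permuted by $\Phi$. In this case we replace $X_i^\circ$ by that component. We require that the product of the matrices $h_\alpha/y_\alpha\in\SL_2$ around the cycle have trace $2$. This defines an irreducible subvariety of $\SL_2$.

\smallskip
Each condition makes $C+C^T$ singular. Each is also independent of the starting point. In (b) and (c), moving the starting point conjugates the product. In (a), it replaces $\hat C^2|_{V_\alpha}$ by a conjugate of its contragredient.

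Let $\cZ\subseteq\prod_iX_i^\circ$ be the locally closed set on which the condition holds for every cycle. Then $\cZ$ is $\Phi$-stable, and $Q_A$ is degenerate on $\cZ$ by Lemma~\ref{lem:mono}.

\emph{Step 2: a distinguished component of $\cZ$.}
Put $H=\prod_{\alpha\in\cI_0}H_\alpha$. In cases (a) and (b) let $\bar H$ be its adjoint group, and in case (c) let $\bar H=H$. Fix one point of each $X_i^\circ$, and use these points to identify all $\hat V_i$ with $\hat V_0$ for $0\le i\le m$.

By Lemma~\ref{lem:group}, each $\hat A_i$ then becomes an element of $G_0$. The centre of $G_0$ acts on each $V_\alpha$ by scalars. So in cases (a) and (b) we get a morphism $X_i^\circ\to\bar H$. In case (c) we get one from the matrices $h_\alpha/y_\alpha$.

Conditions (a) and (b) are invariant under scalars. Hence, in all cases, $\cZ$ is the preimage of a subset $\Sigma\subseteq\bar H$ under the product of these $m$ morphisms.

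The preimage of $\Sigma$ in $H$ is irreducible. Indeed, each cycle meets $\cI_0$ in $e/m$ indices. Its condition says that the product of the corresponding $e/m$ coordinates, after fixed identifications, lies in one of the irreducible sets of Step~1. Different cycles involve different coordinates.

Call a set of $n^2$ cyclically consecutive indices an \emph{arc}. By Lemma~\ref{lem:group}(i), the product map along an arc is dominant onto a principal homogeneous space for $\bar H$. Call a point \emph{good} for the arc if the fibre of this map has the minimal possible dimension at that point. This is a dense open condition, and it does not depend on our identifications. Let $\cZ^\circ\subseteq\cZ$ consist of the points that are good for all arcs. It is $\Phi$-stable and open in $\cZ$.

Since $m\ge3n^2$, the first $3n^2$ indices form three disjoint arcs. Let $\cZ'\subseteq\cZ$ consist of the points that are good for these three. Apply Lemma~\ref{lem:product}, grouping the remaining indices with the third arc. It shows that $\cZ'$ has dimension $\delta=mn-\codim\Sigma>0$, and exactly one irreducible component of that dimension.

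Any arc $I$ is disjoint from one of the three, say from $I'$. The points of $\cZ'$ that are not good for $I$ have their coordinates outside $I'$ in a proper closed subset. Once these coordinates are fixed, the condition on the coordinates in $I'$ has codimension at least $\codim\Sigma$. So these points form a set of dimension less than $\delta$. Thus $\cZ^\circ$ also has exactly one component of dimension $\delta$. By uniqueness, this component is $\Phi$-stable.

\emph{Step 3: a rational point.}
The closure of this component is an irreducible component of the closure of $\cZ$. The number and the degrees of the equations and inequations defining $\cZ$ are bounded in terms of $n$ and $m$. So the component has bounded degree. The same holds for the closure of its image in $X\otimes_K\Omega$, which is $\Phi$-stable, irreducible and of dimension $\delta$.

By the Lang--Weil theorem, this closure contains a nonzero $A\in X$. Degeneracy is a closed condition, so $Q_A$ is degenerate. This contradicts planarity.
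\end{proof}

\subsection{Spaces of binary forms}
Now let $k=2$. We regard $X$ as an $\F_q$-subspace of $M_2(D)$ of dimension $2t$, with $A(x,y)=x^TAy^\rho$.

\begin{proposition}\label{prop:binary}
After a change of $D$-basis of $V$, one of the following holds.
\begin{enumerate}
\item $X=\left\{\left(\begin{smallmatrix}a&b\\0&\theta a^\tau\end{smallmatrix}\right):a,b\in D\right\}$, with $\theta$ a non-square and $\tau\in\Gal(D/\F_q)$.
\item $t$ is even, and $X=M_2(L)S$ or $X=\Herm_2(D)S$, with $\det S$ a non-square.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:k}, the polynomial $\Nm_{D/\F_q}\det A$ on $X$ takes no nonzero square value in $\F_q$. By the Lang--Weil theorem, the hypersurface $y^2=\Nm_{D/\F_q}\det A$ is therefore geometrically reducible. In other words,
\begin{equation}\label{eq:square}
\prod_{\alpha\in\cI_0}\det A_\alpha\quad\text{is the square of a polynomial on }X_0.
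\end{equation}

Restrict the quadratic form $\det$ to the $D$-span of $X$ in $M_2(D)$. Let $r\ge1$ be its rank and $\nu$ the dimension of its radical, so that $r+2\nu\le4$. Each quadratic form $\det A_\alpha$ on $X_0$ has rank $r$. Let $R_\alpha\subseteq X_0^*$ be the $r$-dimensional space of linear forms on which it depends. The entries of $A_\alpha$ span a space of dimension $r+\nu$ containing $R_\alpha$, and these spaces together span $X_0^*$. Hence
\begin{equation}\label{eq:dim}
2t\le\dim\sum_{\alpha\in\cI_0}R_\alpha+t\nu .
\end{equation}

\emph{Case $r\ge3$.} Here $\nu=0$, and the forms $\det A_\alpha$ are irreducible. By \eqref{eq:square}, each is proportional to at least one other. Then \eqref{eq:dim} forces $r=4$, and each is proportional to exactly one other. The group $\Gal(D/\F_q)$ permutes these pairs, so they are the orbits of its subgroup of order two. Hence $t$ is even, and $\det X\subseteq\theta L$ for some $\theta\in D^\times$. All elements of $L$ are squares in $D$, so $\theta$ is a non-square.

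By polarization, $\det/\theta$ is $L$-valued on the $L$-span of $X$. This span is therefore totally singular for the nondegenerate $L$-quadratic form $\det/\theta \bmod L$ on the $8$-dimensional $L$-space $M_2(D)$. So it has $L$-dimension at most $4$. As $|X|=|L|^4$, the space $X$ is itself a $4$-dimensional $L$-space. Since $r=4$, the form $\det/\theta$ is nondegenerate on $X$.

There are two isometry classes of such quadratic spaces over $L$. They are represented by $M_2(L)$ and $\Herm_2(D)$, each with the determinant. An isometry from one of them onto $(X,\det/\theta)$ extends to a similitude of $(M_2(D),\det)$. Every similitude has the form $A\mapsto PAP'$ or $A\mapsto PA^TP'$, and both model spaces are closed under transposition. So $X$ is $PM_2(L)P'$ or $P\Herm_2(D)P'$. A change of basis removes $P$, which gives (ii).

\emph{Case $r\le2$.} Each $\det A_\alpha$ is a product of two linear forms. By \eqref{eq:square}, each linear factor occurs at least twice up to scalars. So $\dim\sum R_\alpha\le t$, and \eqref{eq:dim} gives $\nu=1$.

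The radical is spanned by a matrix of rank one, and $X$ lies in its orthogonal complement. This complement is equivalent to the space of upper triangular matrices. So there are bases $f_1,f_2$ and $g_1,g_2$ of the $D$-dual of $V$ such that every $A\in X$ has the shape
\[
A=a\,f_1g_1^\rho+b\,f_1g_2^\rho+d\,f_2g_2^\rho,
\]
where $a,b,d:X\to D$ are $\F_q$-linear. The determinant is a constant multiple of $ad$.

The conjugates of $a$ and $d$ are the linear factors above, so the map $(a,d):X\to D^2$ has rank at most $t$. Since $\dim X=2t$, the rank is exactly $t$, and $X$ contains $Df_1g_2^\rho$. By Lemma~\ref{lem:binary}(ii), $f_1$ and $g_2$ are independent.

Suppose some $A\in X$ has $a=0$ and $d\ne0$. Then $X$ contains $(bf_1+df_2)g_2^\rho$ for every $b\in D$. For a suitable $b$ the first factor is proportional to $g_2$, contradicting Lemma~\ref{lem:binary}(ii). The case $d=0$, $a\ne0$ is excluded in the same way. So $a$ and $d$ both have rank $t$.

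In particular, the $t$ conjugates of $a$ are independent. By \eqref{eq:square}, each is proportional to a conjugate of $d$. Hence $d$ is a constant multiple of $a^\tau$ for some $\tau\in\Gal(D/\F_q)$.

Modulo $Df_1g_2^\rho$, we may replace $g_1$ by a multiple of $f_1$ and $f_2$ by a multiple of $g_2$. In the coordinates $f_1,g_2$ we obtain the shape in (i). The determinant is $\theta a^{1+\tau}$, and $a^{1+\tau}$ is a square. So $\theta$ is a non-square.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $F$ be planar. By Proposition~\ref{prop:k}, we have $k\le2$. If $k=1$, then $X$ consists of all forms $axy^\rho$ on $D$, and $F$ has type (i).

If $k=2$, apply Proposition~\ref{prop:binary}. The triangular space is the space of components of a map of type (ii), after renaming $\theta$ and $\tau$. The spaces $M_2(L)S$ and $\Herm_2(D)S$ are the spaces of components of the maps of types (iii) and (iv).

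It remains to decide which of these maps are planar. For type (i), the equation $xy^\rho+x^\rho y=0$ has no solution with $xy\ne0$, since $\rho$ has odd order. For the other types, every nonsingular component has non-square determinant. By Lemma~\ref{lem:binary}, only the components of rank one need to be checked.

In type (ii) these are the forms $bxy^\rho$, and their trace forms are nondegenerate.

In type (iii) they are the forms $(e^Tx)(f^TSy^\rho)$ with nonzero $e,f\in L^2$. Let $v\in L^2$ span the kernel of $e^T$. By Lemma~\ref{lem:binary}(ii), the trace form is degenerate exactly when $f^TSv^\rho=0$. This happens for some $e,f$ if and only if $S$ maps a point of $\PP^1(L)$ into $\PP^1(L)$.

In type (iv) they are the forms $\lambda(e^Tx)(\bar e^TSy^\rho)$ with $\lambda\in L^\times$ and $0\ne e\in D^2$. Let $v$ span the kernel of $e^T$. The trace form is degenerate exactly when $\bar e^TSv^\rho=0$, that is, when $Sv^\rho\in D\bar v$.

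These are the conditions stated in the theorem. \qed

\section{Known families and the number of semifields}\label{sec:count}

\begin{remark}\label{rem:known}
The planar maps of \cite{GK23} are
\[
(x,y)\mapsto\bigl(x^{\rho+1}+\beta y^{\rho+1},\ \bar x^\rho y+(\gamma/\beta)\,x\bar y^\rho\bigr),
\]
with $\beta\in D$ a non-square and $\gamma\in L^\times$. In the coordinates $(x,\bar y)$, their components have Gram matrices
\[
\begin{pmatrix}a&b\gamma/\beta\\ \bar b&\bar a\bar\beta\end{pmatrix},\qquad a,b\in D.
\]
The determinant is $\bar\beta$ times a hyperbolic quadratic form over $L$. So these maps have type (iii).

Bierbrauer's binomials on $\F_{q^4}$ \cite{Bie} are, up to a scalar, of the form $xy^{q^3}-x^{q^3}y$ with $y=\omega x^{q'q}$. Here $q'$ is a power of the characteristic. The components of $xy^{q^3}-x^{q^3}y$ are traces of skew-Hermitian forms over $\F_{q^2}$. So these maps have type (iv).
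\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:bij}]
By the result of \cite{GK26} quoted in the introduction, $F$ is planar and $n$ is odd. Only type (i) exists for odd $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
It suffices to count equivalence classes. For a given $D$ there are at most $[D:\F_q]$ choices of $\rho$, and the same number of choices of $\tau$. Every square in $D$ is a $(\rho+1)$-st power, so scaling $y$ shows that the choice of $\theta$ is irrelevant. Thus types (i) and (ii) give at most $n^2$ classes together. Types (iii) and (iv) require $4\mid n$. Fix $\rho$ for the rest of the proof.

In type (iii) we may multiply $S$ on either side by elements of $\GL(2,L)$, and we may multiply it by squares in $D^\times$. So the number of classes is at most twice the number of $\GL(2,L)$-orbits on the Baer sublines $S\,\PP^1(L)$.

These sublines correspond to nonsingular Hermitian forms up to scalars. As a module for $\PGL(2,L)\cong\mathrm{SO}(3,L)$, the space of Hermitian forms is the sum of the trivial module and the natural module. By Witt's theorem there are at most $|L|+3$ orbits. Since $|L|=N^{1/4}$, this gives $O(N^{1/4})$ classes.

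In type (iv), a change of basis replaces $S$ by $R^{-1}SR^\gamma$, where $R\in\GL(2,D)$ is arbitrary and $\gamma$ is the automorphism $z\mapsto\bar z^\rho$. Let $D_0$ be the fixed field of $\gamma$. By Lang's theorem, these twisted classes correspond to the conjugacy classes of $\GL(2,D_0)$, of which there are $|D_0|^2-1$. The order of $\gamma$ is at least $6$, so this number is less than $|D|^{1/3}=N^{1/6}$.
\end{proof}

\appendix

\section{An auxiliary lemma}

\begin{lemma}\label{lem:product}
Let $H$ be a product of copies of $\SL_k$, or of $\Sp_k$, over $\Omega$, with $k\ge2$. Let $\bar H$ be $H$ or its adjoint group. For $j=1,2,3$, let $f_j:Y_j\to\bar H$ be a morphism from an irreducible variety, all of whose fibres have dimension at most $\dim Y_j-\dim H$. Let $\Sigma\subseteq\bar H$ be locally closed, with irreducible preimage in $H$. Then
\[
Z=\{(y_1,y_2,y_3):f_3(y_3)f_2(y_2)f_1(y_1)\in\Sigma\}
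\]
has dimension $\sum_j\dim Y_j-\codim\Sigma$, and it has exactly one irreducible component of that dimension.
\end{lemma}

\begin{proof}
Choose a finite field over which all the data, and all components of $Z$, are defined. We count points over its extensions $\F_Q$ as $Q\to\infty$. Implied constants do not depend on $Q$.

Put $\Gamma=\bar H(\F_Q)$, and let $\Gamma^+$ be the image of $H(\F_Q)$ in $\Gamma$. It is a normal subgroup of bounded index. The group $H(\F_Q)$ is generated by subgroups isomorphic to $\SL(2,Q)$. Hence every irreducible complex representation $\pi$ of $\Gamma$ that is nontrivial on $\Gamma^+$ has degree $d_\pi\ge(Q-1)/2$.

Let $\mu_j$ be the distribution of $f_j(y)$ for uniformly random $y\in Y_j(\F_Q)$. The bound on the fibres gives $\mu_j(g)=O(1/|\Gamma|)$ for all $g$. By Parseval's identity,
\[
\sum_\pi d_\pi\|\hat\mu_j(\pi)\|_{\mathrm{HS}}^2=O(1).
\]
In particular, $\|\hat\mu_1(\pi)\|_{\mathrm{op}}=O(Q^{-1/2})$ whenever $\pi$ is nontrivial on $\Gamma^+$.

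Let $\mu=\mu_3*\mu_2*\mu_1$. Fourier inversion gives
\[
|\Gamma|\,\mu(g)=\sum_\pi d_\pi\tr\bigl(\hat\mu_3(\pi)\hat\mu_2(\pi)\hat\mu_1(\pi)\pi(g)^{-1}\bigr).
\]
By the Cauchy--Schwarz inequality, the representations that are nontrivial on $\Gamma^+$ contribute $O(Q^{-1/2})$ in total. The others contribute a function $\psi\ge0$ on $\Gamma/\Gamma^+$ with mean value $1$. So
\[
|\Gamma|\,\mu(g)=\psi(g\Gamma^+)+O(Q^{-1/2}).
\]

The cosets of $\Gamma^+$ are the images of the rational points of the twists of the covering $H\to\bar H$. In each twist, the preimage of $\Sigma$ is geometrically irreducible. By the Lang--Weil theorem, each coset therefore contains
\[
(1+o(1))\,Q^{\dim\Sigma}/[\Gamma:\Gamma^+]
\]
points of $\Sigma$. Summing over the cosets gives $\mu(\Sigma(\F_Q))=(1+o(1))Q^{-\codim\Sigma}$. Hence
\[
|Z(\F_Q)|=(1+o(1))\,Q^{\sum_j\dim Y_j-\codim\Sigma}.
\]
The Lang--Weil theorem, applied to the components of $Z$, now gives the result.
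\end{proof}

\end{document}
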